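\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Strong Fast Invertibility of Linear Systems without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong fast invertibility, a notion due to Quas, Thieullen and Zarrabi, asks that the maximal growth of volumes be multiplicative in time up to a constant. Noethen showed that a regular linear system with bounded coefficients has this property, at the dimensions determined by its Lyapunov spectrum, exactly when it can be decoupled into blocks of uniformly ordered growth.

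We give a short and elementary proof of this characterization. One inequality, read off from a singular value decomposition, yields both the decoupling and the ordering of the blocks. The argument also shows that the assumption of regularity can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

A linear system is \emph{strongly fast invertible} at dimension $L$ if the maximal growth of $L$-dimensional volumes over a time interval agrees, up to a fixed factor, with the product of the maximal growths over the two pieces of any subdivision into two intervals. The property comes from the work of Quas, Thieullen and Zarrabi \cite{QTZ} on dominated splittings, where it accompanies a uniform gap between singular values.

Noethen \cite{Noethen} determined what the property means when no uniform gap is assumed. His answer is modeled on the classical criterion for the stability of Lyapunov exponents \cite[Thm.~5.4.9]{Adrianova}, in which condition $(ii)$ below carries an additional factor $e^{a(t-s)}$ with $a>0$.

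\begin{theorem*}[{\cite[Subsec.~3.5.2]{Noethen}}]
Let $\dot x=A(t)x$ have bounded continuous coefficients, let $\lambda_1>\dots>\lambda_p$ be its Lyapunov exponents, and let $d_1,\dots,d_p$ be their multiplicities. Suppose the system is regular and is strongly fast invertible at each of the dimensions $L_l:=d_1+\dots+d_l$. Then some Lyapunov transformation turns it into
\[
\dot y=\diag(B_1(t),\dots,B_p(t))\,y
\]
with upper triangular blocks $B_i(t)\in\R^{d_i\times d_i}$, whose Cauchy matrices $Y_i(t,s)$ have two properties:
\begin{enumerate}[label=(\roman*)]
\item every non-trivial solution of the $i$-th block has characteristic exponent $\lambda_i$,
\item for some $b>0$, one has $\|Y_i(t,s)^{-1}\|^{-1}\ge b\,\|Y_{i+1}(t,s)\|$ whenever $t\ge s$ and $i<p$.
\end{enumerate}
In the other direction, a block diagonal system with $(i)$ and $(ii)$ is strongly fast invertible at $L_1,\dots,L_p$.
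\end{theorem*}

The proof in \cite{Noethen} begins with the Lyapunov exponents. It uses regularity to determine the spectra of the induced systems on exterior powers, and it bounds an angle for each induced system after triangularizing it. These bounds are carried back to $\R^d$ by an identity for principal angles and inserted into a Gram determinant criterion for block diagonalization. Condition $(ii)$ then takes a second argument, which uses regularity again. We are not aware of another proof.\footnote{Our references and comparison are to the arXiv version of \cite{Noethen}. The abstract of the journal version announces the same hypothesis and method. The second part of that paper, on Benettin's algorithm, is not treated here.}

Our goal is a simpler proof, and it gives a stronger statement:

\begin{theorem*}
The preceding theorem holds without the assumption of regularity. Moreover, $(i)$ is a consequence of $(ii)$.
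\end{theorem*}

We work in the opposite order and leave the exponents to the end. We choose the solutions that start at the right singular vectors of the Cauchy matrix $X(n,0)$, and let $n\to\infty$ along a subsequence. Two applications of the definition of strong fast invertibility give a single inequality for these solutions (Lemma~\ref{lem:key}). For $s=t$ it decouples the system, and for $s\le t$ it gives $(ii)$. Counting dimensions then gives $(i)$. No induced systems, normal bases or angles are needed. Apart from textbook facts on singular values and the definition of the Lyapunov spectrum, everything is proved below.

Several ingredients have a history. Invariant subspaces are obtained as limits of singular subspaces by Raghunathan \cite{Raghunathan}, by Bochi and Gourmelon \cite{BG} and in \cite{QTZ}. There a gap forces convergence, whereas any accumulation point will do for us. B\'ar\'any, K\"aenm\"aki and Morris \cite{BKM} combine almost multiplicativity with compactness to separate stable from unstable directions for semigroups of $2\times2$ matrices. A geometric relative, with exact in place of approximate multiplicativity, is the description of Finsler geodesics in symmetric spaces by Kapovich and Leeb \cite[Sec.~5.1.3]{KL}. The reduction in Lemma~\ref{lem:GS} is classical. Finally, Lemma~\ref{lem:exchange} and our proof of the converse restate Noethen's estimates for block diagonal matrices in terms of singular values. What we add is Lemma~\ref{lem:key} and the route through it.

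\section{Products of singular values}

All norms are Euclidean norms or the corresponding operator norms. For $T\in\R^{d\times d}$ with singular values $\sigma_1(T)\ge\dots\ge\sigma_d(T)$ and for $1\le L\le d$, put
\[
D_L(T):=\sigma_1(T)\cdots\sigma_L(T).
\]
This is the largest factor by which $T$ multiplies $L$-dimensional volumes. It is continuous in $T$, and it is submultiplicative (Horn's inequality, \cite[Thm.~3.3.4]{HJ}):
\begin{equation}\label{eq:horn}
D_L(TT')\le D_L(T)\,D_L(T').
\end{equation}
In particular,
\begin{equation}\label{eq:conj}
D_L(STS')\le\|S\|^L\|S'\|^L D_L(T).
\end{equation}
A projection $P$ of rank $L$ is the identity on an $L$-dimensional subspace. Hence $\sigma_L(P)\ge1$ by the max-min principle, and so
\begin{equation}\label{eq:proj}
\|P\|\le D_L(P).
\end{equation}
We write $\Pi_L:=\diag(I_L,0)$ for the projection onto the first $L$ coordinates.

\begin{lemma}\label{lem:exchange}
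Let $T=\diag(F,G)$ with $F\in GL(L,\R)$ and $L<d$, and put $\rho:=\max(1,\|F^{-1}\|\,\|G\|)$. Then
\[
\rho\,|\det F|\le D_L(T)\le\rho^L\,|\det F|.
\]
\end{lemma}

\begin{proof}
The singular values of $T$ are those of $F$ together with those of $G$, and $D_L(T)$ is the largest product of $L$ of them. Choosing those of $F$ gives $|\det F|$. Exchanging one of them for a singular value of $G$ multiplies the product by at most $\|F^{-1}\|\,\|G\|$, with equality if the smallest of $F$ is exchanged for the largest of $G$. Every choice is reached by at most $L$ exchanges.
\end{proof}

\section{Asymptotic properties of linear systems}

Throughout, we study a system
\begin{equation}\label{eq:system}
\dot x=A(t)x,\qquad t\ge0,
\end{equation}
with continuous and bounded $A(t)\in\R^{d\times d}$. Its Cauchy matrix is $X(t,s)=Z(t)Z(s)^{-1}$, where $Z$ is any fundamental matrix. Given positive integers with $d_1+\dots+d_p=d$, we set $L_l:=d_1+\dots+d_l$ and $L_0:=0$.

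\begin{definition}[{\cite[Def.~3.1.1]{Adrianova}}]
A \emph{Lyapunov transformation} is a substitution $x=S(t)y$ with a $C^1$ function $S$ into $GL(d,\R)$ for which $S$, $S^{-1}$ and $\dot S$ are bounded.
\end{definition}

The new system has the coefficient matrix $S^{-1}AS-S^{-1}\dot S$ and the Cauchy matrix
\begin{equation}\label{eq:cauchy}
Y(t,s)=S(t)^{-1}X(t,s)S(s).
\end{equation}
The following way of decoupling a system is classical; see \cite[Thms.~3.3.3 and 3.3.4]{Adrianova} and \cite[Lecture~5]{Coppel} for versions of it. We include the proof.

\begin{lemma}\label{lem:GS}
Let $Z$ be a fundamental matrix of \eqref{eq:system} for which the projections
\[
P_l(t):=Z(t)\Pi_{L_l}Z(t)^{-1},\qquad l=1,\dots,p,
\]
are bounded. Then $Z=SY$, where $Y=\diag(Y_1,\dots,Y_p)$ and $S$ is a Lyapunov transformation taking \eqref{eq:system} to
\begin{equation}\label{eq:block}
\dot y=\diag(B_1(t),\dots,B_p(t))\,y,\qquad B_i(t)\in\R^{d_i\times d_i},
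\end{equation}
with upper triangular $B_i=\dot Y_iY_i^{-1}$.
\end{lemma}

\begin{proof}
Split $Z=[Z_1,\dots,Z_p]$ into groups of $d_i$ columns. The Gram-Schmidt procedure gives $C^1$ factorizations $Z_i=Q_iY_i$ with $Q_i^TQ_i=I$ and $Y_i$ invertible and upper triangular. Then $S:=[Q_1,\dots,Q_p]=ZY^{-1}$ is bounded and invertible.

Since $Y$ commutes with $\Pi_{L_l}$, we have $P_l=S\Pi_{L_l}S^{-1}$. So if $x=Sy=\sum_iQ_iy_i$, then $\|y_i\|=\|(P_i-P_{i-1})x\|$, where $P_0:=0$. Thus $S^{-1}$ is bounded.

Differentiating $Q_i=Z_iY_i^{-1}$ and then $Q_i^TQ_i=I$ gives
\[
\dot Q_i=AQ_i-Q_iB_i,\qquad B_i+B_i^T=Q_i^T(A+A^T)Q_i.
\]
As $B_i$ is triangular, the second identity bounds $B_i$. The first then bounds $\dot S$ and shows that $S^{-1}AS-S^{-1}\dot S=\diag(B_1,\dots,B_p)$.
\end{proof}

\subsection{Characteristic exponents}

The \emph{characteristic exponent} of a solution is
\[
\chi[x]:=\limsup_{t\to\infty}\frac1t\log\|x(t)\|,\qquad \chi[0]:=-\infty.
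\]
Its values $\lambda_1>\dots>\lambda_p$ on non-trivial solutions are the \emph{Lyapunov exponents}. The sets $V_i:=\{x\mid\chi[x]\le\lambda_i\}$ and $V_{p+1}:=\{0\}$ are vector spaces, and the \emph{multiplicity} of $\lambda_i$ is $\dim V_i-\dim V_{i+1}$. Lyapunov transformations preserve $\chi$, and therefore also the exponents and their multiplicities.

\begin{definition}
We call a block diagonal system \eqref{eq:block} \emph{ordered} if there is $b\in(0,1]$ such that the Cauchy matrices of its blocks satisfy
\begin{equation}\label{eq:ordered}
\|Y_i(t,s)^{-1}\|\,\|Y_{i+1}(t,s)\|\le b^{-1}\qquad(t\ge s\ge0,\ 1\le i<p).
\end{equation}
\end{definition}

This is condition $(ii)$ of the introduction. The next lemma derives condition $(i)$ from it.

\begin{lemma}\label{lem:count}
Suppose \eqref{eq:block} is ordered and its Lyapunov exponents $\lambda_1>\dots>\lambda_p$ have the block sizes $d_1,\dots,d_p$ as multiplicities. Then every non-trivial solution of the $i$-th block has characteristic exponent $\lambda_i$.
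\end{lemma}

\begin{proof}
Let $E_j$ be the space of solutions supported in the $j$-th block. The characteristic exponent of any solution is the maximum of the exponents of its components in $E_1,\dots,E_p$. By \eqref{eq:ordered} with $s=0$, the exponent of a non-zero element of $E_j$ is at least that of every element of $E_{j+1}$. Fix $0\ne w\in E_i$.

All elements of $\R w\oplus E_{i+1}\oplus\dots\oplus E_p$ have exponent at most $\chi[w]$. This space has dimension $\dim V_{i+1}+1$, so it is not contained in $V_{i+1}$. Hence $\chi[w]\ge\lambda_i$.

All non-zero elements of $E_1\oplus\dots\oplus E_{i-1}\oplus\R w$ have exponent at least $\chi[w]$. This space has dimension $d-\dim V_i+1$, so it meets $V_i$ non-trivially. Hence $\chi[w]\le\lambda_i$.
\end{proof}

\subsection{Strong fast invertibility}

\subsubsection{Definition and the main inequality}

\begin{definition}[\cite{QTZ,Noethen}]
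System \eqref{eq:system} is \emph{strongly fast invertible at dimension $L$} if there is a constant $c_L$ such that
\begin{equation}\label{eq:FI}
D_L(X(t,s))\,D_L(X(s,\tau))\le c_L\,D_L(X(t,\tau))\qquad(t\ge s\ge\tau\ge0).
\end{equation}
\end{definition}

By \eqref{eq:conj} and \eqref{eq:cauchy}, Lyapunov transformations preserve this property. It always holds at dimension $d$, because $D_d=|\det|$.

\begin{lemma}\label{lem:key}
There is a fundamental matrix $Z$ of \eqref{eq:system} such that, for every $L$ satisfying \eqref{eq:FI},
\begin{equation}\label{eq:key}
D_L(X(t,s))\;D_L\big(Z(s)\Pi_LZ(t)^{-1}\big)\le c_L^2\qquad(t\ge s\ge0).
\end{equation}
\end{lemma}

\begin{proof}
For $n\in\mathbb N$, take a singular value decomposition $X(n,0)=U_n\Sigma_nW_n^T$ with the diagonal of $\Sigma_n$ in decreasing order, and put $Z_n(t):=X(t,0)W_n$. For $s\le t\le n$ we have $X(n,t)Z_n(t)=U_n\Sigma_n$, and therefore
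\[
Z_n(s)\Pi_LZ_n(t)^{-1}=X(s,0)\,\big(W_n\Pi_L\Sigma_n^{-1}U_n^T\big)\,X(n,t).
\]
The non-zero singular values of the middle factor are the reciprocals of the $L$ largest singular values of $X(n,0)$. So \eqref{eq:horn} and two applications of \eqref{eq:FI} give
\[
D_L(X(t,s))\,D_L\big(Z_n(s)\Pi_LZ_n(t)^{-1}\big)
\le\frac{D_L(X(n,t))\,D_L(X(t,s))\,D_L(X(s,0))}{D_L(X(n,0))}\le c_L^2 .
\]
The orthogonal group is compact, so $W_n\to W$ along a subsequence, which does not depend on $L$, $s$ or $t$. Passing to the limit proves \eqref{eq:key} for $Z(t):=X(t,0)W$.
\end{proof}

\subsubsection{Characterization}

\begin{theorem}\label{thm:main}
Let $\lambda_1>\dots>\lambda_p$ be the Lyapunov exponents of \eqref{eq:system} and $d_1,\dots,d_p$ their multiplicities. If the system is strongly fast invertible at $L_1,\dots,L_p$, then a Lyapunov transformation takes it to a system \eqref{eq:block} with upper triangular blocks such that
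\begin{enumerate}[label=(\roman*)]
\item every non-trivial solution of the $i$-th block has characteristic exponent $\lambda_i$,
\item the system is ordered, i.e., \eqref{eq:ordered} holds.
\end{enumerate}
Conversely, every ordered system \eqref{eq:block} is strongly fast invertible at $L_1,\dots,L_p$, and so is every system that a Lyapunov transformation takes to an ordered one.
\end{theorem}

\begin{proof}
In both directions, for $L=L_l$ with $l<p$, we split the Cauchy matrix of \eqref{eq:block} as $Y(t,s)=\diag(F(t,s),G(t,s))$, where $F$ consists of the first $l$ blocks.

Assume strong fast invertibility and take $Z$ from Lemma~\ref{lem:key}. By \eqref{eq:proj} and \eqref{eq:key} with $s=t$,
\[
\|Z(t)\Pi_LZ(t)^{-1}\|\le c_L^2\qquad\text{for }L=L_1,\dots,L_p.
\]
So Lemma~\ref{lem:GS} provides $Z=SY$ and a system \eqref{eq:block} with upper triangular blocks. Let $\kappa$ be a bound for $\|S\|$ and $\|S^{-1}\|$, and fix $L=L_l$ with $l<p$. Since $Y(s)$ commutes with $\Pi_L$,
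\[
S(s)^{-1}\big(Z(s)\Pi_LZ(t)^{-1}\big)S(t)=\Pi_LY(t,s)^{-1}=\diag(F(t,s)^{-1},0),
\]
and $D_L$ of this matrix is $1/|\det F(t,s)|$. By \eqref{eq:conj} and \eqref{eq:cauchy}, inequality \eqref{eq:key} therefore yields
\[
\frac{D_L(Y(t,s))}{|\det F(t,s)|}\le\kappa^{4L}c_L^2 .
\]
The lower bound in Lemma~\ref{lem:exchange} now gives
\[
\|Y_l(t,s)^{-1}\|\,\|Y_{l+1}(t,s)\|\le\|F(t,s)^{-1}\|\,\|G(t,s)\|\le\kappa^{4L}c_L^2 .
\]
This is $(ii)$, and $(i)$ follows from Lemma~\ref{lem:count}.

For the converse, let \eqref{eq:block} be ordered and fix $L=L_l$ with $l<p$; the case $L_p=d$ is automatic. Omitting the arguments $(t,s)$ and using $\|Y_m\|\,\|Y_m^{-1}\|\ge1$, we obtain
\[
\|Y_i^{-1}\|\,\|Y_j\|\le\prod_{m=i}^{j-1}\|Y_m^{-1}\|\,\|Y_{m+1}\|\le b^{-p}\qquad(i<j).
\]
Hence $\|F^{-1}\|\,\|G\|\le b^{-p}$, and Lemma~\ref{lem:exchange} shows that
\[
|\det F(t,s)|\le D_L(Y(t,s))\le b^{-pL}\,|\det F(t,s)|.
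\]
Since $F(t,s)F(s,\tau)=F(t,\tau)$, we get \eqref{eq:FI} for $Y$ with $c_L=b^{-2pL}$. The last assertion follows because Lyapunov transformations preserve strong fast invertibility.
\end{proof}

The Lyapunov exponents entered only through Lemma~\ref{lem:count}. So the same proof covers an arbitrary set of dimensions.

\begin{corollary}
Let $d=d_1+\dots+d_p$ be any decomposition into positive integers. System \eqref{eq:system} is strongly fast invertible at $L_1,\dots,L_p$ if and only if a Lyapunov transformation takes it to an ordered system \eqref{eq:block} with upper triangular blocks of these sizes.
\end{corollary}

Finally, recall that \eqref{eq:system} is \emph{regular} if its exponents and multiplicities satisfy
\[
\sum_{i=1}^p d_i\lambda_i=\liminf_{t\to\infty}\frac1t\log|\det X(t,0)|.
\]

\begin{remark}
The hypothesis of Theorem~\ref{thm:main} does not imply regularity, so the theorem applies to more systems than the one in \cite{Noethen}.
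\end{remark}

\begin{proof}
The function $\varphi(t):=t\sin\log(1+t)$, a standard source of irregular systems that also appears in \cite[Subsec.~3.3]{Noethen}, has a bounded derivative. The system $\dot x=\diag(1+\dot\varphi,\dot\varphi)\,x$ is ordered with $b=1$, so it is strongly fast invertible at dimensions $1$ and $2$. Its Lyapunov exponents are $2$ and $1$. However, $\frac1t\log\det X(t,0)=1+2\sin\log(1+t)$ has lower limit $-1\ne3$.
\end{proof}

\end{document}
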